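\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nat}{\mathsf{N}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\iter}{\mathsf{it}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Sg}{\mathsf{S}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\fl}{\mathrm{flat}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\dep}{\mathrm{dp}}

\title{Polynomial Runtime in All Finite Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
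Predicative recursion guarantees polynomial runtime at first order, but at
higher types it reaches every elementary function. We show that polynomial
runtime is \emph{decidable} for predicative programs of all finite types, once
tests are read as nondeterministic choices and data as bounds on their size.
No linearity condition is imposed, and a program that is not polynomial is at
least exponential. The accepted programs characterise the polytime computable
functions. The result extends to all of G\"odel's System~T, under a coarser
semantics in which a recursion may enlarge the data passing through it. Both
results rest on a decidable dichotomy for higher-order recurrences over
addition and maximum. For recurrences that are safe in the sense of
higher-order grammars, we also compute the exact level of their growth in the
exponential hierarchy.
\end{abstract}

\section{Introduction}\label{s:intro}

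We study the automatic recognition of functional programs whose runtime is
polynomial. The polynomial path order of Avanzini and Moser~\cite{AM13} does
this for first-order rewrite systems. It turns the predicative recursion of
Bellantoni and Cook~\cite{BC92} into a decidable criterion that implies
polynomial innermost runtime, and every polytime function has a program that
passes it. The order was designed to admit as many programs as possible. Still,
it is only a sufficient condition. For instance, it allows just one recursive
call in each rule.

No decidable criterion can be exact, because runtime depends on the outcome of
tests. But criteria of this kind do not try to predict tests. The natural
question is therefore whether one can be exact about everything else. We call a
semantics \emph{blind} if every test may go either way, data are known only
through a bound on their size, and a recursion may stop early. For imperative
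loop programs, Ben-Amram, Jones and Kristiansen~\cite{BJK08} proved that
polynomial growth is decidable in such a semantics.

For functional programs the question is harder, since predicativity is no
longer enough. With recursion at higher types, Leivant's ramified programs
compute all elementary functions~\cite{Lei99}. The established way back to
polynomial time is to use higher-type values linearly~\cite{BNS00,Hof00}. The
following example shows what an exact criterion has to see.

\begin{example}\label{ex:intro}
Encode a pair of functions on numbers as $\langle a,b\rangle=\lambda k.\,k\,a\,b$,
with the usual projections $\mathsf{fst}$ and $\mathsf{snd}$. Let $I$ be the
identity and let $c_p=\lambda x.\,\mathsf{fst}\,p\,(\mathsf{snd}\,p\,x)$. We
write $\iter(n,a,F)$ for iterating $F$ on $a$, and $\oplus$ for a conditional
whose test is ignored. Consider
\begin{align*}
M_1&=\lambda n.\ \mathsf{snd}\bigl(\iter(n,\langle I,I\rangle,
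      \lambda p.\,\langle c_p,I\rangle\oplus\langle I,c_p\rangle)\bigr)\ 0,\\
M_2&=\lambda n.\ \mathsf{snd}\bigl(\iter(n,\langle I,I\rangle,
      \lambda p.\,\langle c_p,c_p\rangle)\bigr)\ 0 .
\end{align*}
Both programs are predicative, and both use the higher-type recursive value $p$
twice. In $M_1$ the joint cost of the two components grows by a constant in
each round, so the runtime is linear. In $M_2$ it doubles. An analysis that
bounds each component separately, by its worst case over the conditional,
cannot tell $M_1$ from $M_2$.
\end{example}

We establish the following results.
\begin{enumerate}
\item It is decidable whether the blind runtime of a ramified program of any
finite type is polynomial. If it is, a bound on the degree can be computed. If
it is not, the runtime is $2^{\Omega(n)}$ (Theorem~\ref{t:main}).
\item The same dichotomy holds for all simply typed recurrences over addition
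and maximum (Theorem~\ref{t:rec}). For order-safe recurrences there is such a
gap at every level of the exponential hierarchy, and the level is computable
(Theorem~\ref{t:levels}).
\item The programs accepted by the procedure compute exactly the polytime
functions (Corollary~\ref{c:fp}).
\item Tiers can be dispensed with. If every recursion may pad the data that
pass through it, then polynomial runtime is decidable for all of G\"odel's
System~T, and it forces a bounded number of tiers (Theorem~\ref{t:padded}).
\end{enumerate}
We do not obtain the optimal degree of the polynomial. The procedure is also
not meant to be efficient: its running time is not elementary.

\subsection{Related Work}

Ben-Amram and Hamilton~\cite{BH20} sharpened the result of~\cite{BJK08} to
tight bounds. Their language is first-order. Its loops may be bounded by
arbitrary computed values, so it is incomparable with the language of
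Theorem~\ref{t:main}. We take our semantics from this line of work. The word
``blind'' is borrowed from Baillot, Dal Lago and Moyen~\cite{BDM12}, whose
abstraction is finer, since it keeps lengths exact.

For higher-order programs there are sound analyses based on
linearity~\cite{BNS00,Hof00}, flow analysis~\cite{AKM09}, translation to
rewrite systems~\cite{ADM15} and sized types~\cite{AD17}. Costs can also be
expressed by higher-order recurrences~\cite{DLR15}, which then remain to be
solved. To our knowledge, none of these approaches decides polynomial growth
at higher types.

Growth rates are a classical subject in automata theory. The forks of
Section~\ref{s:forks} descend from the criterion for exponential ambiguity,
cf.~Weber and Seidl~\cite{WS91}. Gallot, Lhote and Nguy\~{\^e}n~\cite{GLN26}
compute the degree of growth for weighted tree automata and nondeterministic
top-down tree transducers. The latter correspond to our recurrences of order
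zero. For compositions of macro tree transducers, linear growth is
decidable~\cite{EIM21}.

Our proof lowers the order of a term by removing its ground parameters, guided
by intersection types. This idea is due to Asada and Kobayashi~\cite{AK16} and
to Clemente, Parys, Salvati and Walukiewicz~\cite{CPSW16}; see also
Parys~\cite{Par20}. In~\cite{CPSW16} it is used to decide \emph{boundedness},
and the decidability of boundedness in Theorem~\ref{t:rec} also follows from
that work. For boundedness it suffices to follow a bounded number of branches
of a computation, at an exponential loss. For polynomial growth one has to
count unboundedly many branches whose choices agree. Related counting problems
on trees were solved in~\cite{BCCP20} for safe schemes only, and the
recurrences that describe call-by-value runtime are not safe in general. The
new ingredient here is an exchange argument, which shows that finitely many
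types suffice for this count (Lemma~\ref{l:transfer} and
Theorem~\ref{t:compare}).

\subsection{Outline}

Section~\ref{s:basics} introduces recurrences. Section~\ref{s:programs} defines
blind runtime, states the main theorem and translates programs to recurrences.
Sections~\ref{s:roles} and~\ref{s:forks} develop the reduction of order, and
Section~\ref{s:decide} gives the decision procedure. Section~\ref{s:icc}
characterises the polytime functions, and Section~\ref{s:untiered} treats
programs without tiers. We conclude in Section~\ref{s:conclusion}.

\section{Preliminaries}\label{s:basics}

\subsection{Growth of Sequences}

For $f\colon\N\to\N$ let $\hat f(n)=\max_{i\le n}f(i)$. We call $f$
\emph{polynomial} if $f(n)=O(n^C)$ for some $C$, \emph{at least linear} if
$\hat f(n)=\Omega(n)$, and \emph{at least exponential} if
$\hat f(n)=2^{\Omega(n)}$. Let $\exp_0(x)=x$ and
$\exp_{\ell+1}(x)=2^{\exp_\ell(x)}$. We say that $f$ has \emph{level} $\ell$ if
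there are $c,C>0$ with $\exp_\ell(cn)\le\hat f(n)\le\exp_\ell(n^C)$ for all
large $n$.

For $p\ge1$, the \emph{$p$-blocking} of $f$ is the sequence
\[
 n\mapsto\max\{f(i)\mid p(n+1)\le i<p(n+2)\}.
\]
A sequence is bounded, or has any of the above properties, if and only if the
same is true of its $p$-blocking.

\subsection{Recurrences}

A \emph{type} is a list $(A_1,\dots,A_m)$ of types. It stands for functions
that take $m$ arguments and return a number. The empty list is the
\emph{ground} type $o$. We always list non-ground argument types first. We set
$\ord(o)=0$ and otherwise $\ord(A_1,\dots,A_m)=1+\max_j\ord(A_j)$. The order of
a variable or term is that of its type. \emph{Terms} are given by
\[
 t::=x\mid 0\mid 1\mid t+t\mid t\sqcup t\mid\lambda x_1\dots x_m.\,t
   \mid t(t_1,\dots,t_m),
\]
where operands, bodies of abstractions and calls are ground. For $m=0$ the last
two forms just mean $t$. Terms are interpreted by hereditarily monotone
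functionals over $\N$, with $\sqcup$ as maximum. We write $\sem t$ for the value
of a closed term. At other types, $t\sqcup t'$ abbreviates
$\lambda\vec x.\,t(\vec x)\sqcup t'(\vec x)$.

\begin{definition}
A \emph{recurrence} consists of typed variables $z_1,\dots,z_r$ called
\emph{unknowns}, closed terms $a_q$ and terms $s_q$ of the type of $z_q$, and a
ground term $b$. All free variables of $s_q$ and $b$ are unknowns. We put
\[
 Z_q^0=a_q,\qquad Z_q^{n+1}=s_q[\vec Z^n/\vec z],\qquad T_n=b[\vec Z^n/\vec z].
\]
The recurrence \emph{defines} the sequence $n\mapsto\sem{T_n}$. Its
\emph{order} is the largest order of a subterm of the $a_q$, the $s_q$ or $b$.
\end{definition}

A term is \emph{order-safe} if no argument of a call contains a free variable
whose order is smaller than that of the argument, unknowns excepted. A
recurrence is order-safe if all its terms are. This is the safety condition of
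higher-order grammars~\cite{KNU02}. It is unrelated to the safe arguments
of~\cite{BC92}.

A term is \emph{numeric} if it is ground and so are its free variables. A
numeric call has the form $(\lambda\vec x\,\vec y.\,b)(\vec s,\vec t\,)$, where
the $\vec x$ are not ground and the $\vec y$ are. We define
\[
 \fl\bigl((\lambda\vec x\,\vec y.\,b)(\vec s,\vec t\,)\bigr)
   =\bigl(\lambda\vec y.\,\fl(b[\vec s/\vec x])\bigr)\bigl(\fl(\vec t\,)\bigr),
\]
and let $\fl$ fix variables and constants and commute with $+$ and $\sqcup$. The
recursion is well founded by strong normalisation of the simply typed
$\lambda$-calculus: in curried notation, $b[\vec s/\vec x]$ is a subterm of a
reduct. The term $\fl(t)$ has the same value as $t$. It is \emph{flat}, that is,
numeric and such that its abstractions bind only ground variables and are
called at once. Bound variables are always named apart. If $t$ is order-safe,
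so are all terms met in this recursion.

\section{The Blind Runtime of Ramified Programs}\label{s:programs}

Program types are given by $\tau::=\Nat_i\mid\tau\to\tau$, where $i\in\N$ is
called a \emph{tier}. Expressions are the simply typed terms
\[
 M::=x\mid\lambda x.M\mid M\,M\mid 0\mid\suc\,M\mid M\oplus M\mid\iter(M,M,M).
\]
Zero and successor exist at every tier, and $\oplus$ at every type. The
expression $\iter(M,N,F)$ has type $\tau$ if $M:\Nat_i$, $N:\tau$,
$F:\tau\to\tau$, and \emph{every tier in $\tau$ is smaller than $i$}. This is
Leivant's ramification condition~\cite{Lei99}. We call such an expression a
\emph{loop}, and the value of $M$ its \emph{bound}.

Values are abstractions and numerals. Evaluation is call-by-value, from left to
right, and does not enter abstractions or the operands of $\oplus$. The steps
are as follows, where $V$ and $F$ are values and $m$ is a numeral:
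\begin{gather*}
 (\lambda x.M)\,V\to M[V/x],\qquad M_1\oplus M_2\to M_j\quad(j=1,2),\\
 \iter(m,V,F)\to V,\qquad \iter(\suc\,m,V,F)\to\iter(m,F\,V,F).
\end{gather*}

\begin{definition}
A \emph{ramified program} is a closed expression $M$ of a type
$\Nat_{i_1}\to\dots\to\Nat_{i_r}\to\Nat_j$. Its \emph{blind runtime} $\rc_M(n)$
is the largest length of an evaluation of $M\,m_1\cdots m_r$ with all
$m_l\le n$.
\end{definition}

Section~\ref{s:icc} explains how programs on words are mapped to this language.
The following is our main result.

\begin{theorem}\label{t:main}
There is an algorithm that, given a ramified program $M$, either computes a
number $C$ with $\rc_M(n)=O(n^C)$, or reports correctly that
$\rc_M(n)=2^{\Omega(n)}$.
\end{theorem}

We outline the proof. First we express $\rc_M$ by a recurrence. The flat form
of its term $T_n$ is an acyclic graph, and $\sem{T_n}$ is a number of paths in
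that graph. This number is governed by two quantities: how often paths can part
and meet again in succession, and how large a tree can be found between such
meetings. Both quantities are captured by recurrences of smaller order. If the
first is unbounded, the growth is at least exponential. If it is bounded, the
second is polynomially related to $\sem{T_n}$. So the problem is solved by
induction on the order.

The first step combines a continuation-passing translation with the
representation of tiers by Church numerals, cf.~\cite{Lei93}.

\begin{lemma}\label{l:cps}
From a ramified program $M$ one can compute a recurrence that defines $\rc_M$.
\end{lemma}
\begin{proof}
We use curried types and finite products. They are removed at the end, by
splitting each variable of product type into its components and $\eta$-expanding.
Let
\[
 (\sigma\to\tau)^\circ=\sigma^\circ\to(\tau^\circ\to o)\to o,\qquad
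 \Nat_i^\circ=\prod_\tau\bigl((\tau\to\tau)^\circ\to(\tau\to\tau)^\circ\bigr).
\]
The product ranges over the types $\tau$ of those loops in $M$ whose bound has
tier $i$. By the ramification condition this is a definition by induction on
$i$. Zero and successor are given componentwise by
\[
 \mathit{zero}_\tau\,f\,v\,\kappa=1+\kappa\,v,\qquad
 (\mathit{succ}\,x)_\tau\,f\,v\,\kappa
   =1+\bigl(\kappa\,v\sqcup f\,v\,(\lambda v'.\,x_\tau\,f\,v'\,\kappa)\bigr).
\]
An expression $N:\tau$ is translated to $N^*:(\tau^\circ\to o)\to o$ by
\begin{align*}
 x^*\kappa&=\kappa\,x,&
 (\lambda x.N)^*\kappa&=\kappa\,(\lambda x\,\kappa'.\,1+N^*\kappa'),\\
 0^*\kappa&=\kappa\,\mathit{zero},&
 (N_1N_2)^*\kappa&=N_1^*(\lambda f.\,N_2^*(\lambda x.\,f\,x\,\kappa)),\\
 (\suc\,N)^*\kappa&=N^*(\lambda x.\,\kappa\,(\mathit{succ}\,x)),&
 (N_1\oplus N_2)^*\kappa&=1+(N_1^*\kappa\sqcup N_2^*\kappa),
\end{align*}
and
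$\iter(N_1,N_2,F)^*\kappa
 =N_1^*(\lambda x.\,N_2^*(\lambda v.\,F^*(\lambda f.\,x_\tau\,f\,v\,\kappa)))$.

A value $V$ satisfies $V^*\kappa=\kappa\,V^\circ$ for some $V^\circ$, and
$(N[V/x])^*=N^*[V^\circ/x]$. For an evaluation context $E$ we have
$E[N]^*\kappa=N^*\kappa_E$, with $\kappa_E$ independent of $N$. By inspection of
the four kinds of steps, every closed $N$ that is not a value thus satisfies
\[
 N^*\kappa=1+\max\{N'^*\kappa\mid N\to N'\}.
\]
Hence $N^*(\lambda x.0)$ is the largest length of an evaluation of $N$. The
functional $m^\circ$ increases with $m$, so $\rc_M(n)$ is attained when all
inputs equal $n$. Take the components of the inputs as unknowns, with initial
terms $\mathit{zero}$ and step terms $\mathit{succ}$, and let
$b=(M\,x_1\cdots x_r)^*(\lambda x.0)$.
\end{proof}

\section{Roles}\label{s:roles}

We now define the translation that lowers the order. A function will no longer
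receive its ground arguments. It announces which of them it uses, and the
caller accounts for them. The announcement is called a role.

Fix $D\in\N$. The \emph{modes} are $\J_d$ for $d\in\{0,\dots,D,\infty\}$ and
$\Sg_d$ for $d\in\{1,\dots,D,\infty\}$, where $\infty-1=\infty$. For $d>0$, think
of two threads that travel jointly ($\J_d$) or separately ($\Sg_d$) and have to
meet $d$ more times. Mode $\J_0$ counts the leaves of a tree.

\begin{definition}
The \emph{roles} of $o$ are the modes. A role of $(A_1,\dots,A_m)$ has the form
\[
 (U_1,L_1),\dots,(U_m,L_m)\to\mu .
\]
Here $\mu$ is a mode, $U_j$ is a set of roles of $A_j$, and $L_j$ is a multiset
of roles of $A_j$ in which every element occurs \emph{at most twice}. If
$A_j=o$ we require $U_j\subseteq\{\J_0\}$.
\end{definition}

Each type has finitely many roles. For $A=(A_1,\dots,A_m)$, the \emph{lowered
type} $A^\downarrow$ has three argument positions of type $A_j^\downarrow$ for
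every non-ground $A_j$ and every role of $A_j$. One position is meant for an
occurrence of that role in $U_j$, and two for its occurrences in $L_j$. Thus
$o^\downarrow=o$, and $\ord(A^\downarrow)=\ord(A)-1$ for all other $A$.

A \emph{judgement} has the form $\Theta;\Gamma\vdash t:\theta$. Here $\Theta$ is
a set of \emph{shared} assumptions $x:\xi$, and $\Gamma$ is a finite multiset of
such assumptions, called \emph{tokens}. Shared assumptions on ground variables
have mode $\J_0$. Every assumption on a variable of non-ground type $B$ carries
its own \emph{name}, a variable of type $B^\downarrow$. A derivation for a term
of type $A$ produces a term $e$ of type $A^\downarrow$, its \emph{elaboration},
written $\Theta;\Gamma\vdash t:\theta\leadsto e$.

\begin{definition}\label{d:rules}
Judgements are derived by the following rules.
\begin{description}
\item[Token.] $\Theta;\{x:\theta\}\vdash x:\theta\leadsto e$. Here $e$ is the
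name of the token, or $0$ if $x$ is ground.
\item[Share.] $\Theta;\varnothing\vdash x:\theta\leadsto e$ if
$(x:\theta)\in\Theta$. Here $e$ is the name of the assumption, or $1$ if $x$ is
ground.
\item[One.] $\Theta;\varnothing\vdash 1:\mu\leadsto1$ for
$\mu\in\{\J_0,\J_\infty\}$.
\item[Pick.] If $\Theta;\Gamma\vdash t_j:\mu\leadsto e$ for $j=1$ or $j=2$, then
the same holds with $t_1+t_2$ or $t_1\sqcup t_2$ in place of $t_j$.
\item[Split.] If $\Theta;\Gamma_j\vdash t_j:\nu\leadsto e_j$ for $j=1,2$, then
$\Theta;\Gamma_1\uplus\Gamma_2\vdash t_1+t_2:\mu\leadsto e_1+e_2$. Here
$(\mu,\nu)$ is $(\J_0,\J_0)$, or $(\J_d,\Sg_d)$ with $d>0$.
\item[Join.] If $\Theta;\varnothing\vdash t:\theta\leadsto e_j$ for $j=1,2$,
then $\Theta;\varnothing\vdash t:\theta\leadsto e_1\sqcup e_2$.
\end{description}
In the last two rules, $\theta$ is $(U_1,L_1),\dots,(U_m,L_m)\to\mu$.
\begin{description}
\item[Abs.] Let $\Theta'$ extend $\Theta$ by all $x_j:\xi$ with $\xi\in U_j$,
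and let $\Gamma'$ extend $\Gamma$ by a token $x_j:\xi$ for each element $\xi$ of
each $L_j$. If $\Theta';\Gamma'\vdash t:\mu\leadsto e$, then
$\Theta;\Gamma\vdash\lambda\vec x.t:\theta\leadsto\lambda\vec v.e$. The list
$\vec v$ has the new names at their positions and fresh variables elsewhere.
\item[Call.] Suppose $\Theta;\Gamma_0\vdash h:\theta\leadsto e_0$, and suppose
the arguments are \emph{supplied} by the following premises:
\begin{itemize}
\item for each $\xi\in U_j$, a \emph{shared premise}
$\Theta;\varnothing\vdash t_j:\xi$;
\item for each element $\xi$ of $L_j$, a \emph{linear premise}
$\Theta;\Gamma'\vdash t_j:\xi$ with its own $\Gamma'$. If $t_j$ is ground, two
elements $\Sg_d$ of $L_j$ may instead be supplied by a single linear premise in
mode $\J_{d-1}$. We call this a \emph{merge}.
\end{itemize}
Then $\Theta;\Gamma\vdash h(\vec t\,):\mu\leadsto e_0(\vec e\,)+e'$, where
$\Gamma$ collects the tokens of all premises. The list $\vec e$ has the
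elaborations of the non-ground arguments at their positions and zero
functionals elsewhere. The term $e'$ is the sum of the elaborations of the
ground linear premises, plus $1$ for each merge.
\end{description}
\end{definition}

There is no rule for $0$. The elaborations of shared ground premises are
discarded; these premises only certify that an argument is positive.

Two properties follow by induction on derivations. First, $\Theta$ may be
enlarged, or restricted to the free variables of the term. Second, every token
of the conclusion concerns a free variable and can be traced along a single
branch to an instance of Token. That branch contains no Join and no shared
premise.

For a numeric term the elaboration is closed and ground. We call its value the
\emph{weight} of the derivation. For a closed ground term $t$ let $W_d(t)$ be
the largest weight of a derivation of $\varnothing;\varnothing\vdash t:\J_d$, or
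$0$ if there is none. The maximum exists. Indeed, up to renaming and the
semilattice laws for $\sqcup$, a judgement has finitely many elaborations, and
they can be computed by recursion on the term. If $\Gamma=\varnothing$, their
join is the \emph{greatest elaboration}.

\begin{example}\label{ex:twins}
A derivation for $(\lambda y_1y_2.\,y_1\sqcup y_2)(t_1,t_2)$ has a linear premise
for at most one argument. With $+$ in place of $\sqcup$ it may have one for each.
So tokens keep choices consistent. The difficulty comes from functions with
free ground variables. Let $f=\lambda k.\,k(y_1)\sqcup\dots\sqcup k(y_m)$ be the
argument for $g$ in
\[
 g(\lambda x_1.\,g(\lambda x_2.\,\cdots\,g(\lambda x_m.\,x_1+\dots+x_m)\cdots)).
\]
To reach every $y_i$, we need $m$ tokens for $g$, and no finite set of roles
allows this for all $m$. However, two calls of $g$ with the same role can make
the same choice. Then some $y_i$ is reached twice.
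\end{example}

The next definition and lemma turn this observation into a tool.

\begin{definition}
A judgement $\Theta;\Gamma\vdash v:\mu$ on a flat term is \emph{thin} if
$|\Gamma|\le2$, or if there is no derivable judgement
$\Theta;\Gamma'\vdash v:\mu$ such that $\Gamma'$ contains some token of $\Gamma$
at least twice. A derivation for a flat term is thin if all its judgements on
ground terms are thin.
\end{definition}

\begin{lemma}\label{l:transfer}
Let $t$ be numeric.
\begin{enumerate}
\item Each derivation of $\Theta;\Gamma\vdash t:\mu$ yields a derivation of
$\Theta;\Gamma\vdash\fl(t):\mu$ of the same weight.
\item Each thin derivation of $\Theta;\Gamma\vdash\fl(t):\mu$ without Join
yields a derivation of $\Theta;\Gamma\vdash t:\mu$ of at least the same weight.
If $t$ is order-safe, thinness is not needed.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction along the definition of $\fl$. The only case of interest is
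$t=(\lambda\vec x\,\vec y.\,b)(\vec s,\vec t\,)$. Put $b'=b[\vec s/\vec x]$.

(1) If the derivation, or its premise for the abstraction, ends with Join, we
keep the premise of Join that gives the larger weight. So we may assume that it
ends with Abs and Call. In the derivation for $b$, replace each instance of
Token or Share for a variable $x_j$ by the premise that supplies it. The result
is a derivation for $b'$, because shared premises bring no tokens, and the
branch of a token for $x_j$ meets no rule that requires an empty context. Its
elaboration is the $\beta$-reduct of $e_0(\vec e\,)$. We apply the induction
hypothesis to it and to the premises for $\vec t$, and conclude by Abs and Call
for $\vec y$.

(2) The induction hypothesis gives derivations for the premises on $\vec t$, and
a derivation $\mathcal D$ of a judgement $\Theta';\Gamma'\vdash b':\mu$ that is
thin for $\fl(b')$. A \emph{copy} is a maximal subderivation of $\mathcal D$ for
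an occurrence of $s_j$ that was substituted for $x_j$. A copy needs only
assumptions on free variables of $s_j$. These variables are ground and are not
bound in $t$. Hence a copy has a closed elaboration, it is valid with shared
assumptions $\Theta$, and its tokens all reach $\Gamma'$.

Let $U_j$ be the set of roles of the copies of $s_j$ that have no tokens. Let
$L_j$ be the multiset of roles of the other copies of $s_j$. We claim that no
role occurs three times in $L_j$. Otherwise $|\Gamma'|\ge3$. Replace one of the
three copies by another of them. The result is again a derivation, since the
branch below a copy with tokens meets no rule that requires an empty context.
It derives $\Theta';\Gamma''\vdash b':\mu$, where $\Gamma''$ contains a token of
$\Gamma'$ twice. By~(1) this judgement is derivable for $\fl(b')$, which
contradicts thinness. If $t$ is order-safe, the $s_j$ are closed and the claim
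holds because $L_j$ is empty.

Now replace the copies without tokens by instances of Share for $x_j$, and the
other copies by instances of Token. This gives a derivation for $b$, and by the
claim Abs applies to it. In Call, we supply each element of $L_j$ by its copy,
and each $\xi\in U_j$ by the Join of all copies of $s_j$ that have role $\xi$
and no tokens. The resulting term $e_0(\vec e\,)$ reduces to the elaboration of
$\mathcal D$, except that some subterms are replaced by joins that contain them.
By monotonicity the weight does not decrease.
\end{proof}

\begin{lemma}\label{l:lower}
Consider a recurrence of order $k\ge1$ without ground unknowns, and a nonempty
set $X\subseteq\{0,\dots,D,\infty\}$. One can compute $p\ge1$ and a recurrence
of order at most $k-1$ that defines the $p$-blocking of
$n\mapsto\max_{d\in X}W_d(T_n)$. If the given recurrence is order-safe, so is
the new one.
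\end{lemma}
\begin{proof}
Let $\Theta_n$ consist of all $z_q:\theta$ with
$\varnothing;\varnothing\vdash Z_q^n:\theta$. Let $s$ be a term whose free
variables are unknowns. The terms $Z_q^n$ are closed, so their copies have no
tokens. The two constructions in the previous proof therefore show that
\[
 \varnothing;\varnothing\vdash s[\vec Z^n/\vec z]:\theta
 \quad\text{if and only if}\quad
 \Theta_n;\varnothing\vdash s:\theta .
\]
They also show that the greatest elaborations of the two judgements have the
same value, when the names on the right are interpreted by the greatest
elaborations of the $Z_q^n$.

In particular $\Theta_{n+1}$ is a computable function of $\Theta_n$. So we can
find $p\ge1$ with $\Theta_p=\Theta_{2p}$, and then $\Theta_{pn}=\Theta_p$ for
all $n\ge1$. Write $\vec s^{\,r}$ for the $r$-fold substitution of the step terms
into themselves. The new unknowns are the names in $\Theta_p$. For
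$z_q:\theta$, the initial term is the greatest elaboration of $Z_q^p$ at
$\theta$, and the step term is that of $s_q^p$ at $\theta$ under $\Theta_p$. The
output term is the join of the greatest elaborations of
$\Theta_p;\varnothing\vdash b[\vec s^{\,r}/\vec z]:\J_d$, over those $r<p$ and
$d\in X$ for which this is derivable. The empty join is $0$.

All types that occur have order at most $k-1$. An argument of a call in an
elaboration is a variable, a zero functional, or an elaboration of a non-ground
argument. In the last case its order, and the orders of its free variables,
have all dropped by one. So order-safety is preserved.
\end{proof}

\section{Forks}\label{s:forks}

In this section we compare the numbers $W_d(t)$ with $\sem t$. Fix a closed
ground term $t$.

We view $\fl(t)$ as a directed graph. Its nodes are the occurrences of ground
subterms. In a call $(\lambda\vec y.\,b)(\vec t\,)$, the node $t_j$ is the
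\emph{definition} $\df(y_j)$. A sum or maximum has edges to its two operands, a
call has an edge to its body, and an occurrence of $y$ has an edge to $\df(y)$.
Every edge leads forward in the prefix order of the term, so the graph is
acyclic. Only definitions have more than one incoming edge. Since variables
occur only in their scope, we also have:
\begin{equation}\label{e:enter}
 \text{a path can enter the subterm at a node $v$ only through $v$.}
\end{equation}

Each node $v$ has a value $\val(v)$, where a variable takes the value of its
definition. The root has value $\sem t$, and values do not increase along edges.
A node is \emph{positive} if its value is.

Two paths \emph{part at a sum} if they agree up to a sum, which they leave
through different operands. A \emph{fan} from $u$ is a nonempty family of paths
from $u$, any two of which part at a sum. By induction on the paths, $\val(u)$
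is at least the sum of the values at their ends. A \emph{fork} from $u$ to $v$
is a fan of two paths that both end in $v$. A \emph{$k$-chain} is a sequence of
$k$ forks, each starting where the previous one ends.

For a node $v$ that is reachable from the root, the \emph{depth} $\dep(v)$ is
the largest $k$ such that a $k$-chain followed by a path leads from the root to
$v$. Depth does not decrease along edges. If $\sem t>0$, let $\delta(t)$ be the
largest depth of a reachable positive node. Every fork at least halves the
value, so
\begin{equation}\label{e:exp}
 2^{\delta(t)}\le\sem t .
\end{equation}

We first read paths off derivations.

\begin{lemma}\label{l:readback}
Let $\Theta;\Gamma\vdash v:\mu$ have a derivation of weight $w$, where $v$ is a
node and all variables in $\Theta$ have positive definitions.
\begin{enumerate}
\item If $\mu=\Sg_d$, then $w=0$, $\Gamma=\{y:\Sg_d\}$ for some $y$, and there
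is a path from $v$ to $\df(y)$.
\item If $\mu=\J_d$, then for some finite $k\le d$ there is a $k$-chain from $v$
followed by a fan. The fan consists of one path to $\df(y)$ for each token on a
variable $y$, and of $w-k$ further paths to positive nodes. With $e=d-k$, one
of the following holds:
\begin{enumerate}
\item $e=0$ and all tokens have mode $\J_0$;
\item $e>0$ and the fan has one path, which belongs to a token of mode $\J_e$
or, if $e=\infty$, possibly to no token;
\item $e>0$ and the fan has two paths, which belong to tokens of mode $\Sg_e$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the derivation. At a Join we keep the premise that gives
the larger weight. Token gives a path of length one, and Share and One give a
path of length zero. Pick prepends an edge. Split combines two fans in case~(a),
and two paths given by~(1) in case~(c).

Consider a call. By the induction hypothesis, a definition with a shared
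premise has a path to a positive node, so it is positive. Hence the induction
hypothesis applies to the body and to the linear premises. Take the paths
obtained for the body, and continue those that end in a definition of this
call. In mode $\Sg_d$ the single path is continued by~(1). In case~(a) each such
path is continued by the fan of its premise, and the result is a fan. In
case~(b) the single path is continued by the chain and fan of its premise. In
case~(c) without a merge, the paths are continued by~(1). In case~(c) with a
merge, the two paths form a further fork. It is continued by the chain and fan
of the premise in mode $\J_{e-1}$, and the merge contributes $1$ to both $k$ and
$w$.
\end{proof}

Conversely we build derivations from paths. A \emph{diamond} consists of two
paths from a sum to a definition that are disjoint except for their ends. A
\emph{$k$-pattern} is a subgraph that starts at the root and consists of $k$
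diamonds in series, linked by paths, followed by a tree. The tree branches only
at sums, and each of its leaves is a constant $1$ or a positive variable
occurrence. Every fork contains a diamond, obtained by cutting it where its two
paths first meet again. So a $k$-chain from the root can be thinned out to $k$
diamonds in series.

\begin{lemma}\label{l:pattern}
Let $H$ be a $k$-pattern with $l$ leaves. If $k\le D$, there is a derivation of
$\varnothing;\varnothing\vdash\fl(t):\J_k$ of weight $k+l$, without Join. If the
tree of $H$ is a path ending in $1$, there is such a derivation in mode
$\J_\infty$, for any $k$.

In both cases, a judgement on a ground term that has more than two tokens
concerns a node of $H$ outside the interiors of the diamonds, and its tokens
correspond to pairwise incomparable edges of the tree.
\end{lemma}
\begin{proof}
Give the mode $\Sg_e$ to the interior nodes of the $e$-th diamond from the end.
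Give the mode $\J_e$ to any other node of $H$ that has $e$ diamonds ahead of it.
For the second statement, use the index $\infty$ throughout.

For $v\in H$, let $\Gamma(v)$ contain one token for each edge of $H$ that leaves
the subterm at $v$. Such an edge starts at an occurrence of a variable $y$ of
some mode $\mu$, and its token is $y:\mu$. Let $\Theta(v)$ contain $y:\J_0$ for
all variables in scope whose definition is positive.

Every positive node has a derivation in mode $\J_0$ that uses no tokens at all.
This follows by induction on the term: pick positive operands, supply positive
definitions by shared premises, and stop at the first variable or constant. We
use these derivations for all shared premises.

We derive $\Theta(v);\Gamma(v)\vdash v:\mu$, where $\mu$ is the mode of $v$, by
induction on the subterm at $v$. By~\eqref{e:enter}, a subterm whose root is not
in $H$ contains no node of $H$, so no token is missed. At sums and maxima we use
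Pick or Split. At leaves of $H$ we use One or Share, and at other variables
Token. At a call, each definition has at most two incoming edges in $H$. If it
has one, it gets a linear premise. If it has two, it closes a diamond and we use
a merge. Every leaf and every merge adds $1$ to the weight.

By~\eqref{e:enter} and acyclicity, a path of $H$ that has left the subterm at $v$
never returns to it. So the edges that define $\Gamma(v)$ are pairwise
incomparable in $H$. Three such edges exist only in the tree. Finally, an
interior node of a diamond has one token by Lemma~\ref{l:readback}(1).
\end{proof}

The next theorem is the core of the paper.

\begin{theorem}\label{t:compare}
Let $t$ be a closed ground term and $V=\sem t$. Then $W_d(t)\le V$ for all $d$.
If $V>0$ and $\delta=\delta(t)$, the following hold.
\begin{enumerate}
\item $V\le2^{W_0(t)}$.
\item $W_\infty(t)=\delta+1$.
\item If $\delta\le D$, then $V\le\bigl(\max_{d\le D}W_d(t)\bigr)^{\delta+1}$.
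\item If $t$ is order-safe, then $V\le W_0(t)^{\delta+1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{l:transfer}(1) and~\ref{l:readback}, a derivation of weight $w$
yields a $k$-chain from the root, followed by a fan with $w-k\ge1$ positive
ends. So $V\ge2^k(w-k)\ge w$. In mode $\J_\infty$ we have $w=k+1\le\delta+1$.

For the other inequality in~(2), take a $\delta$-pattern whose tree is a path to
a constant $1$. No judgement of its derivation has more than two tokens. So the
derivation is thin and Lemma~\ref{l:transfer}(2) applies.

For the remaining claims, let $G$ be the following subgraph on the positive
nodes. At each maximum it keeps one edge, to an operand of largest value. It
keeps all other edges between positive nodes. In $G$, the value of a node other
than $1$ is the sum of the values of its successors, and distinct paths can part
only at sums.

(1) Follow $G$ from the root to a constant $1$, always moving to a successor of
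largest value. This path passes at least $\log_2V$ sums with two positive
operands. From the other operand of each such sum, follow $G$ to the first
variable or constant. By~\eqref{e:enter} these side paths are disjoint from each
other and from the main path. We obtain a $0$-pattern with more than $\log_2V$
leaves. Only the main path has edges that start at variables, so the derivation
is thin. Hence $W_0(t)\ge\log_2V$.

(3) Put $\Lambda=\max_{d\le D}W_d(t)$. We show
\[
 \val(u)\le\Lambda^{\delta+1-\dep(u)}
\]
for all reachable positive nodes $u$, by downward induction on $d=\dep(u)$. Let
$R$ be the part of $G$ that can be reached from $u$ without following an edge
into a definition of depth greater than $d$.

Then $R$ is a tree. Otherwise two paths from $u$ would part at a sum and meet
again at a definition in $R$, and that definition would have depth greater than
$d$. The leaves of $R$ are constants $1$ and variables whose definitions have
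depth greater than $d$. By the induction hypothesis each leaf has value at most
$\Lambda^{\delta-d}$. So it suffices to show that $R$ has at most $\Lambda$
leaves.

Form a $d$-pattern from $d$ diamonds, a path to $u$, and $R$. Every definition
in its tree has depth at most $d$. We claim that the derivation of
Lemma~\ref{l:pattern} is thin. Consider a judgement $\Theta;\Gamma\vdash v:\J_e$
in it with more than two tokens. Then $d-e$ diamonds lie before $v$, and every
token has the form $y:\J_0$ with $\dep(\df(y))\le d$. Suppose
$\Theta;\Gamma'\vdash v:\J_e$ were derivable with such a token twice in
$\Gamma'$. This is case~(a) of Lemma~\ref{l:readback}. So there is an $e$-chain
from $v$, followed by a fan with two paths to $\df(y)$. Hence
\[
 \dep(\df(y))\ge(d-e)+e+1=d+1,
\]
a contradiction. The derivation is thus thin. By Lemma~\ref{l:transfer}(2), the
number of leaves of $R$ is at most $W_d(t)\le\Lambda$.

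(4) Argue as in~(3) with $\Lambda=W_0(t)$, but use the $0$-pattern made of a
path to $u$ and the tree $R$. Lemma~\ref{l:transfer}(2) applies without
thinness.
\end{proof}

The counter in the modes is what makes~(3) work. Exchanging two copies can
change the route by which a node is reached. Because the number of remaining
merges is part of the roles, the new route has as many forks as the old one.

\section{Deciding the Growth of Recurrences}\label{s:decide}

We start with order zero, where the argument is standard, cf.~\cite{WS91,GLN26}.
To \emph{classify} a sequence means to do both of the following:
\begin{itemize}
\item compute an upper bound, or report correctly that it is at least linear;
\item compute $C$ such that it is $O(n^C)$, or report correctly that it is at
least exponential.
\end{itemize}

\begin{lemma}\label{l:zero}
The sequence defined by a recurrence of order zero can be classified
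effectively, and it is bounded by $2^{O(n)}$.
\end{lemma}
\begin{proof}
The upper bound is clear, as all terms are built from unknowns, $0$, $1$, $+$
and $\sqcup$. The set of positive unknowns at stage $n+1$ is determined by that
at stage $n$. After passing to a blocking, we may thus assume that it is
constant. Replace the other unknowns by $0$, and write each step term as a
maximum of sums of unknowns and ones.

Draw an edge from $q$ to $r$ if $z_r$ occurs in $s_q$. Then
$\sem{Z_q^{n+1}}\ge\sem{Z_r^n}$. Discard the unknowns that are not reachable from
those in $b$. Each remaining unknown is then a lower bound for the output, up to
a fixed delay. Call an occurrence in $s_q$ \emph{recursive} if its unknown lies
in the strongly connected component of $q$.

If a sum in $s_q$ has two recursive occurrences, then
$\sem{Z_q^{n+1}}\ge\sem{Z_q^{n-i}}+\sem{Z_q^{n-j}}$ for fixed $i,j\ge0$, and the
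sequence is at least exponential. Otherwise, the largest value in a component
grows in each step by at most a linear function of the values in lower
components. The sequence is then $O(n^C)$, where $C$ is the number of components.

If a sum in $s_q$ has a recursive occurrence and any further summand, then
$\sem{Z_q^{n+1}}\ge\sem{Z_q^{n-i}}+1$, and the sequence is at least linear.
Otherwise each sum is a single recursive occurrence or mentions only lower
components. A bound is then computed component by component.
\end{proof}

\begin{theorem}\label{t:rec}
The sequence defined by any recurrence can be classified effectively. In
particular, it is either polynomial or at least exponential.
\end{theorem}
\begin{proof}
We use induction on the order $k$, starting from Lemma~\ref{l:zero}. Let $k\ge1$
and $f(n)=\sem{T_n}$. Give each ground unknown a dummy ground argument. By
Lemma~\ref{l:lower} and the induction hypothesis, we can classify
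$n\mapsto\max_{d\in X}W_d(T_n)$ for any $D$ and $X$. The finitely many values
that a blocking omits are computed directly.

First take $D=0$. By Theorem~\ref{t:compare},
\[
 W_0(T_n)\le f(n)\le2^{W_0(T_n)} .
\]
So either we obtain a bound on $f$, or $f$ is at least linear.

Next classify $n\mapsto W_\infty(T_n)$. If it is at least linear, then $f$ is at
least exponential, by Theorem~\ref{t:compare}(2) and~\eqref{e:exp}. Otherwise we
obtain a number $D$ such that $\delta(T_n)\le D$ whenever $f(n)>0$. The number
$\delta(T_n)$ does not depend on the set of modes, so we may now work with this
$D$. Let $\Lambda(n)=\max_{d\le D}W_d(T_n)$. By Theorem~\ref{t:compare}(3),
\[
 \Lambda(n)\le f(n)\le\Lambda(n)^{D+1}.
\]
Classify $\Lambda$. If it is at least exponential, so is $f$. If it is $O(n^C)$,
then $f(n)=O(n^{C(D+1)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:rec} to the recurrence of Lemma~\ref{l:cps}, and note that
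$\rc_M$ is monotone.
\end{proof}

For order-safe recurrences the comparison holds even when $\delta$ is
unbounded. This determines the growth at all levels.

\begin{theorem}\label{t:levels}
The sequence defined by an order-safe recurrence is bounded or has a level. It
is decidable which case holds, and the level is computable.
\end{theorem}
\begin{proof}
We use induction on the order. At order zero, an unbounded sequence has level
$0$ or $1$ by Lemma~\ref{l:zero}. At higher orders remove ground unknowns as
before, take $D=0$, and put $\Lambda(n)=W_0(T_n)$ and $\Delta(n)=W_\infty(T_n)$.
By Lemma~\ref{l:lower} the induction hypothesis applies to blockings of both.
Whenever $f(n)>0$, Theorem~\ref{t:compare} and~\eqref{e:exp} give
\[
 \max\{\Lambda(n),2^{\Delta(n)-1}\}\le f(n)\le\Lambda(n)^{\Delta(n)} .
\]
If $\Lambda$ is bounded, so is $f$, by Theorem~\ref{t:compare}(1). Otherwise
$\Lambda$ has some level $a$. If $\Delta$ is bounded, $f$ has level $a$. If
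$\Delta$ has level $b$, then $f$ has level $\max\{a,b+1\}$, where the upper bound
follows from $\log f\le\Delta\cdot\log\Lambda$.
\end{proof}

\section{A Characterisation of the Polytime Functions}\label{s:icc}

We now return from sizes to data. \emph{Word programs} have the types of
Section~\ref{s:programs}, with $\Nat_i$ read as binary words. They are built by
abstraction and application from the empty word, the constructors $\suc_0$ and
$\suc_1$, and two further forms.
\begin{itemize}
\item The form $\mathsf{case}(M;N,x.N_0,x.N_1)$ selects $N$ if the word $M$ is
empty, and $N_j$ if it is $\suc_j\,x$. It is allowed at every tier and type.
\item The form $\mathsf{rec}(M,N,F)$ requires $M:\Nat_i$, $N:\tau$ and
$F:\Nat_i\to\tau\to\tau$, with all tiers in $\tau$ smaller than $i$. It evaluates
its three arguments. Then, starting from $N$, it applies $F\,w$ for each
nonempty suffix $w$ of $M$, shortest first.
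\end{itemize}
Evaluation is call-by-value and deterministic.

The \emph{blind abstraction} of a word program replaces the empty word by $0$ and
both constructors by $\suc$. It replaces the two forms by
\[
 (\lambda x.\,N\oplus(N_0\oplus N_1))\,M
 \qquad\text{and}\qquad
 (\lambda x\,v\,f.\,\iter(x,v,\lambda u.\,f\,x\,u))\,M\,N\,F .
\]
A word program is \emph{blindly polynomial} if its abstraction has polynomial
blind runtime. By Theorem~\ref{t:main} this is decidable.

\begin{corollary}\label{c:fp}
A function on binary words is computable in polynomial time if and only if it is
computed by a blindly polynomial word program.
\end{corollary}
\begin{proof}
The abstraction can follow every evaluation of the word program, with each word
represented by an upper bound on its length. It chooses the same branches and
stops each loop after the right number of rounds. So a blindly polynomial
program takes polynomially many steps. By $\lambda$-lifting it becomes an
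orthogonal constructor rewrite system, with a linear overhead in the number of
innermost steps~\cite{DM09}. In such a system, a derivation of length $\ell$ from
a term $s$ can be carried out on term graphs in time polynomial in
$\ell+|s|$~\cite{DM09,AM10}. A word is no larger than its graph, so the function
is computable in polynomial time.

Conversely, every polytime function is definable by safe composition and safe
recursion on notation~\cite{BC92}. Such a definition of $f(\vec x;\vec y)$ is a
word program in which the result and the safe arguments $\vec y$ share a tier,
and the normal arguments $\vec x$ have sufficiently high tiers. A word is moved
to a lower tier by copying it with $\mathsf{rec}$. By induction on the
definition, there are polynomials $p,q$ such that the abstraction returns at
most $p(\vec x)+\max\vec y$ and takes at most $q(\vec x)$ steps. For composition
one substitutes polynomials. For recursion one multiplies the polynomials of
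the step functions by the bound of the loop. Neither estimate depends on the
outcome of a test.
\end{proof}

\section{Recursion without Tiers}\label{s:untiered}

We finally drop the ramification condition. Identifying all tiers in
Section~\ref{s:programs} gives the blind abstractions of all programs of
G\"odel's System~T on words. We call them \emph{untiered programs}.

Predicative analyses allow a recursion on $x$ to enlarge the other data by an
amount that depends on $x$, as in the bound $p(\vec x)+\max\vec y$ above. We
build this allowance into the semantics. For a number $m$, define the
\emph{padding} $[V]_m$ of a value by
\[
 [y]_m=y+2m\quad\text{for numbers $y$},\qquad
 [F]_m\,V=[\,F\,[V]_m\,]_m\quad\text{for functions $F$}.
\]
Padding costs no steps. In a \emph{padded run of size $n$}, the inputs and the
constant $0$ all have the value $n$. Whenever a loop is entered with bound $m$,
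its step function $F$ is first replaced by $[F]_m$. The \emph{padded runtime} is
the largest length of a padded run of size $n$. It is an upper bound on the
blind runtime.

We attach a \emph{dynamic tier} to every number in a run. The inputs and the
constant $0$ have tier $0$, and the successor preserves tiers. Padding by a
bound of tier $i$ turns tier $j$ into $\max\{j,i+1\}$. The same subexpression
may produce numbers of many different tiers.

\begin{theorem}\label{t:padded}
The padded runtime of an untiered program is either polynomial or at least
exponential, and it is decidable which. If it is polynomial, then the dynamic
tiers of all loop bounds, in runs of all sizes, are bounded by a computable
constant.
\end{theorem}
\begin{proof}
A \emph{uniform run of size $n$} is like a padded run, except that every loop
may perform up to $n$ rounds and pads by $2n$, whatever its bound is. Tiers are
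computed as before. Over all uniform runs of size $n$, let $C(n)$ be the largest
length, $B(n)$ the largest loop bound, and $H(n)$ the largest tier of a loop
bound.

These three monotone sequences are defined by recurrences. Use the translation
of Lemma~\ref{l:cps} with $\Nat^\circ=o$. The number $n$ is an unknown, and so is
the iterator $n^\circ_\tau$ for each type $\tau$ of a loop. All loops use these
iterators. Padding is translated to a map $w$, which at function types is
\[
 w\,f=\lambda x\,\kappa.\,f\,(w\,x)\,(\kappa\circ w).
\]
This gives $C$. For $B$, omit the summands $1$ that count steps, and take the
maximum of the translation of each loop with its bound. For $H$ do the same, but
let numbers hold their tiers. So inputs and $0$ become $0$, the successor becomes
the identity, and padding $y$ by the bound $x$ gives $y\sqcup(x+1)$.

By Theorem~\ref{t:rec} we can test whether $H$ is bounded and $B$ and $C$ are
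polynomial. We show that this test decides the problem.

\emph{Suppose the test fails.} In a padded run of size $n$ every number is at
least $n$. So every uniform run can be replayed as a padded run, with the same
tiers and with values at least as large. In a padded run, a number of tier $i$
is at least $2^in$, and a loop with bound $m$ can take $m$ steps. Now $H$ is at
least linear, or one of $B$ and $C$ is at least exponential. In each case the
padded runtime is at least exponential.

\emph{Suppose the test succeeds}, with $H\le h$. Every padded run can be replayed
as a uniform run of sufficiently large size, so all its loop bounds have tier at
most $h$. Fix $n$. Let $m_i$ be the maximum of $n$ and all loop bounds of tier at
most $i$ in padded runs of size $n$. Thus $m_{-1}=n$. We claim that
\begin{equation}\label{e:tier}
 m_i\le\max\{n,\,B(\max\{m_{i-1},c\})\}
\end{equation}
for a constant $c$ that depends only on the program. Then $m_h$ is polynomial in
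$n$, and so is the padded runtime, which is at most $C(m_h)$.

To prove~\eqref{e:tier}, consider a padded run that meets a bound $m$ of tier at
most $i$. Put $n'=\max\{m_{i-1},c\}$. Call a loop \emph{high} if its bound has
tier at least $i$. A \emph{$j$-run} is like a uniform run of size $n'$, except
that high loops may perform up to $j$ rounds. All other loops of the given run
have bounds at most $n'$, and only they pad numbers that keep a tier at most $i$.
So for large $j$ there is a $j$-run that meets a bound of tier at most $i$ and
value at least $m$. It remains to show that $j=c$ suffices, since a $c$-run is a
uniform run of size $n'$.

Whether such a $j$-run exists is computed by the translation used for $B$, in a
different monotone model. Answers are now truth values, and each loop is joined
with the test whether its bound is as required. Numbers form a discrete set. It
consists of the pairs of a value and a tier at most $i$, and of a single element
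$*$ for all numbers of higher tier.

In a high loop, $w$ maps every number to $*$. By induction on $\tau$, the image
of $w$ at type $\tau$ is finite, with a bound on its size that depends only on
$\tau$. Indeed, $w\,f$ is determined by a truth value for each argument in the
image of $w$ and each predicate on the image of $w$. With step function $f$ and
continuation $\kappa$, a high loop of at most $j$ rounds denotes the predicate
$K_j$ given by
\[
 K_0=\kappa,\qquad K_{j+1}(v)=\kappa(v)\vee f\,(w\,v)\,(K_j\circ w).
\]
The $K_j$ increase with $j$, and $K_{j+1}$ depends only on the restriction of
$K_j$ to the image of $w$. Choose $c$ larger than the size of this image, for all
types of loops in the program. Then $K_j=K_c$ for all $j\ge c$. So the whole
program has the same denotation for all $j\ge c$, which proves~\eqref{e:tier}.
\end{proof}

Under padding, then, a bounded number of tiers is a necessary condition for
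polynomial runtime. Padding is a genuine loss of precision. For instance, it
hides the fact that a recursion does not increase the size of its data.

\section{Conclusion and Future Work}\label{s:conclusion}

We have shown that polynomial blind runtime is decidable for predicative
recursion in all finite types, and that the only alternative is at least
exponential runtime. For these programs, restrictions on the number of
recursive calls or on the reuse of functions can thus be replaced by an exact
test. The test characterises the polytime functions, and with padding it applies
to programs that carry no tiers at all.

Three questions remain open. First, Theorem~\ref{t:compare} loses a factor
$\delta+1$ in the exponent, and we do not know how to compute the optimal degree
in the presence of choice. Second, Theorem~\ref{t:levels} is proved only for
order-safe recurrences. Without this assumption our modes count forks exactly,
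which requires $\delta$ to be bounded. Third, we do not know whether the loop
language of~\cite{BJK08}, with neither tiers nor padding, stays decidable when
loops are allowed at all finite types.

\end{document}
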